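\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn*}{Definition}
\newtheorem*{quest*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Kakeya sets over $\F_q[[t]]$ from random subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dummit and Hablicsek, answering a question of Ellenberg, Oberlin, and Tao, proved that $\F_q[[t]]^n$ contains a Kakeya set of measure 0 for every $n>1$. We derive their theorem from a single identity for the expected measure of a random subspace of $\F_q[[t]]$. The same identity also shows that their explicit set has measure 0.
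\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Besicovitch \cite{Bes19}, a plane set of area 0 can contain a unit segment in every direction. Over finite fields, where the problem was raised by Wolff \cite{Wol99}, Dvir \cite{Dvir09} proved that a set containing a line in every direction must fill a positive proportion of the space. We are concerned with the ring $R=\F_q[[t]]$, which behaves in this respect like the real numbers. We write $\mu$ for the Haar probability measure on $R$ and on its powers.

\begin{defn*}
A set $E\subset R^n$ is a {\bf Kakeya set} if for every $v\in R^n$ it contains a {\bf line} with direction $v$, that is, a set of the form $z+Rv$ with $z\in R^n$.
\end{defn*}

Let $E_k$ be the reduction of $E$ modulo $t^k$. Ellenberg, Oberlin, and Tao \cite{EOT10} asked the following.

\begin{quest*}
Can a Kakeya set $E\subset R^n$ have $|E_k|\,q^{-nk}\to0$ as $k\to\infty$?
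\end{quest*}

When $E$ is compact, the limit is $\mu(E)$. The question is therefore answered by the main theorem of Dummit and Hablicsek \cite{DH13}, which we reprove in Section 2.

\begin{thm}\label{main}
For every prime power $q$ and every $n>1$, there is a compact Kakeya set of measure 0 in $\F_q[[t]]^n$.
\end{thm}

We know of three earlier approaches. The proof in \cite{DH13} eliminates variables from an infinite linear system and follows the number of solutions with a Markov chain. Fraser \cite{Fra16}, adapting Sawyer \cite{Saw87} and Wisewell \cite{Wis04}, cuts the digits of the slope into longer and longer blocks and weights the blocks by a dense sequence. Each slice of the set is then covered by small balls: one selects a block suited to that slice, and treats the digits before, inside, and after it separately. Related constructions over $\Z/p^k\Z$ appear in \cite{HW18,Dhar24}, and Bishop \cite{Bis} gives a very short real version. Caruso \cite{Car18} positions the lines by a random Lipschitz function, computes the expected size of every $E_k$ through a nonlinear recurrence, and passes to the limit. The results of Fraser and Caruso are more general than Theorem \ref{main}, and their proofs shorten in this special case, but they still use the steps just described.

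Our proof needs no dense sequence, choice of scales, covering estimate, or recurrence. We take the intercept of a line to be a random \emph{$\F_q$-linear} function of its slope. Each slice is then a subspace, made up of $q$ cosets of a scaled copy of a subspace with the same distribution. Since cosets are either equal or disjoint, the expected measure of a slice satisfies an exact equation, and this equation forces it to be 0.

Section 2 is a complete proof of Theorem \ref{main}. For readers who want an explicit example, we show in Section 3 that the argument also applies to the set of \cite{DH13}. For $a\in R$, let $a^*$ be the series obtained by erasing the terms of degrees $0,1,3,7,\dots,2^j-1,\dots$ from $a$ and then dividing by $t$.

\begin{thm}\label{explicit}
The compact set $H^*=\{(x,\,a^*-ax): a,x\in R\}$ contains a line with direction $(1,b)$ for every $b\in R$, and has measure 0. Moreover, with $c=(q-1)/q^2$,
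$$|H^*_k|\,q^{-2k}\le\frac{1}{1+c\lfloor\log_2(k+1)\rfloor}\qquad(k\ge1).$$
\end{thm}

This slightly improves the bound $O(\log\log k/\log k)$ stated in \cite{DH13} for $q>2$. We do not revisit the separate result of that paper on Minkowski dimension.

\section{A random Kakeya set of measure 0 for $R=\F_q[[t]]$}

We start with the usual reduction to the plane.

\begin{lem}\label{reduction}
Suppose that $H\subset R^2$ is compact, has measure 0, and contains a line with direction $(1,a)$ for every $a\in R$. Then
$$E=\{z\in R^n:(z_1,z_2)\in H\text{ or }(z_2,z_1)\in H\}$$
is a compact Kakeya set of measure 0.
\end{lem}

\begin{proof}
The set $E$ is a union of two compact null sets. Given $v\in R^n$, one of $v_1,v_2$ divides the other, so by symmetry we may assume $v_2=av_1$. If $H$ contains $(x,y)+R(1,a)$, then $E$ contains $(x,y,0,\dots,0)+Rv$.
\end{proof}

Our notation is as follows.
\begin{itemize}
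\item An element $a\in R$ is written $a=\sum_{j\ge0}a_jt^j$, with $a_j\in\F_q$.
\item $\U=(U_0,U_1,\dots)$ is a sequence of independent random elements of $R$, each with distribution $\mu$.
\item $V(\U)=\{\sum_j a_jt^jU_j : a\in R\}$. This is an $\F_q$-subspace of $R$.
\end{itemize}

\begin{thm}\label{random}
The compact set
$$H(\U)=\Big\{\Big(x,\ \sum_{j\ge0}a_jt^j(x+U_j)\Big):a,x\in R\Big\}$$
contains a line with direction $(1,a)$ for every $a\in R$, and almost surely has measure 0.
\end{thm}

The sets $\{(\U,y):y\in V(\U)\}$ and $\{(\U,x,y):(x,y)\in H(\U)\}$ are continuous images of compact spaces. They are therefore compact, which settles all questions of measurability below.

\begin{lem}\label{key}
$\E[\mu(V(\U))]=0$.
\end{lem}

\begin{proof}
Put $V=V(U_0,U_1,\dots)$ and $W=V(U_1,U_2,\dots)$. Separating the term $j=0$ gives
$$V=\F_qU_0+tW.$$
The subspace $tW$ has measure $\mu(W)/q$. Hence $\mu(V)=\mu(W)/q$ if $U_0\in tW$, and $\mu(V)=\mu(W)$ otherwise. Given $U_1,U_2,\dots$, the first case has probability $\mu(W)/q$, so
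\begin{equation}\label{identity}
\E[\mu(V)]=\E[\mu(W)]-\frac{q-1}{q^2}\,\E[\mu(W)^2].
\end{equation}
But $\mu(V)$ and $\mu(W)$ have the same distribution. Thus $\E[\mu(W)^2]=0$, and both vanish almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
For fixed $a$, the points in the definition of $H(\U)$ form the line $y=ax+\sum_ja_jt^jU_j$. For fixed $x$, their second coordinates form the subspace $V(x+U_0,x+U_1,\dots)$. The sequence $(x+U_j)_j$ has the same distribution as $\U$, so by Lemma \ref{key} every slice has expected measure 0. Fubini's theorem gives $\E[\mu(H(\U))]=0$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{random} and Lemma \ref{reduction}.

\begin{rem}
A small change gives the result over $\Z_p$, where it is due to Fraser \cite{Fra16}. Replace $t$ by $p$, and take digits $a_j\in\{0,\dots,p-1\}$. Then $V$ is the union of the $p$ sets $a_0U_0+pW$. The average over $U_0$ of $\mu(pW\cap(U_0+pW))$ is $\mu(pW)^2$, so \eqref{identity} is replaced by $\E[\mu(V)]\le\E[\mu(W)]-p^{-2}\E[\mu(W)^2]$. The rest of the proof is the same.
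\end{rem}

\section{An explicit Kakeya set of measure 0 for $R=\F_q[[t]]$}

For the set $H^*$, the coordinate $x$ itself supplies the randomness. Define
$$\pi:R\to R,\qquad \pi(y)=\sum_{i\ge0}y_{2^i-1}t^i.$$
This map is continuous, $\F_q$-linear, and onto, and $\mu(\pi^{-1}S)=\mu(S)$ for every Borel set $S$. For $x\in R$, let $S_x=\{a^*-ax:a\in R\}$ be the slice of $H^*$ over $x$.

\begin{lem}\label{slices}
There is a sequence $\U(x)$, distributed as $\U$ when $x$ has distribution $\mu$, such that
$$tS_x=(1-tx)\,\pi^{-1}\big(tV(\U(x))\big)\qquad\text{for all }x\in R.$$
\end{lem}

\begin{proof}
Put $w=1-(1-tx)^{-1}\in tR$. Inversion permutes the residue classes of $1+tR$ modulo each $t^k$, so for random $x$ the coefficients $w_1,w_2,\dots$ are independent and uniform in $\F_q$. Define $U_j(x)$ by
$$t^{j+1}U_j(x)=\pi\big(wt^{2^j-1}\big)=\sum_{i>j}w_{2^i-2^j}\,t^i.$$
The positive integers $2^i-2^j$ with $i>j\ge0$ are distinct, as their binary expansions show. So $\U(x)$ has the required distribution.

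Each $a\in R$ is uniquely $\alpha+\beta$, where $\alpha\in\ker\pi$ and $\beta=\sum_jd_jt^{2^j-1}$ with $d_j\in\F_q$. Since $ta^*=\alpha$, we have
$$t(a^*-ax)=(1-tx)\alpha-tx\beta=(1-tx)(\alpha+w\beta).$$
As $\beta$ varies, $\pi(w\beta)=\sum_jd_jt^{j+1}U_j(x)$ runs through $tV(\U(x))$. As $\alpha$ also varies, $\alpha+w\beta$ runs through the full preimage of that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Taking $a=-b$ gives a line with direction $(1,b)$. Since $1-tx$ is a unit, Lemma \ref{slices} shows that $\mu(S_x)=\mu(V(\U(x)))$. Lemma \ref{key} and Fubini's theorem now give $\mu(H^*)=0$.

For the rate, put $l=\lfloor\log_2(k+1)\rfloor$, so that $\pi(t^{k+1}R)=t^{l+1}R$. By Lemma \ref{slices},
$$t(S_x+t^kR)=(1-tx)\,\pi^{-1}\big(t(V(\U(x))+t^lR)\big).$$
The slice of $H^*+t^kR^2$ over $x$ is $S_x+t^kR$. Therefore
$$|H^*_k|\,q^{-2k}=\mu(H^*+t^kR^2)=m_l,\qquad\text{where }m_j:=\E[\mu(V(\U)+t^jR)]>0.$$
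In the notation of Lemma \ref{key}, we have $V+t^{j+1}R=\F_qU_0+t(W+t^jR)$. The computation behind \eqref{identity}, followed by the Cauchy--Schwarz inequality, yields
$$m_{j+1}=m_j-c\,\E[\mu(W+t^jR)^2]\le m_j(1-cm_j).$$
Hence $1/m_{j+1}\ge1/m_j+c$. Since $m_0=1$, we get $m_l\le1/(1+cl)$.
\end{proof}

Applying Lemma \ref{reduction} to $H^*$ gives an explicit set as in Theorem \ref{main}.

\begin{rem}
The random set is smaller at finite scales: slicing in the same way gives $\E[\,|H(\U)_k|\,]\,q^{-2k}=m_k\le1/(1+ck)$. By the lower bounds in \cite{DH13,Car18}, the order $1/k$ cannot be improved for Kakeya sets in $R^2$.
\end{rem}

\section{Acknowledgements}

The set $H^*$ and the reduction in Lemma \ref{reduction} are due to Dummit and Hablicsek, and the coset dichotomy in Lemma \ref{key} is a counterpart of one step of their Markov chain. Working slice by slice, with an intercept that is a weighted sum of digits, follows Sawyer and Fraser. The use of random Kakeya sets in this setting is due to Caruso. Comparing a self-similar set with its pieces to show that it is null is a familiar device; see Kenyon \cite{Ken97}. The closest Euclidean relatives of $V(\U)$ that we know are the projections of the random Cantor sets of Peres and Solomyak \cite{PS02} and especially of Zhang \cite{Zha18}, who obtains decay of order $1/k$ by averaging overlaps one generation at a time. Finally, $V(\U)$ is the image of a random triangular matrix over $\F_q$, and much finer results on the ranks of such matrices are known \cite{VP24}. None of these results is assumed in our proofs.

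\begin{thebibliography}{EOT10}

\bibitem[Bes19]{Bes19} A. S. Besicovitch, \textit{Sur deux questions d'int\'egrabilit\'e des fonctions}, J. Soc. Phys. Math. 2 (1919), 105--123.

\bibitem[Bis]{Bis} C. J. Bishop, \textit{Another Besicovitch--Kakeya set}, note available at\\ \texttt{www.math.stonybrook.edu/\~{}bishop/papers/kakeya.pdf}.

\bibitem[Car18]{Car18} X. Caruso, \textit{Almost all non-archimedean Kakeya sets have measure zero}, Confluentes Math. 10 (2018), 3--40.

\bibitem[Dhar24]{Dhar24} M. Dhar, \textit{The Kakeya set conjecture over $\Z/N\Z$ for general $N$}, Advances in Combinatorics 2024, Paper No. 2.

\bibitem[DH13]{DH13} E. P. Dummit and M. Hablicsek, \textit{Kakeya sets over non-archimedean local rings}, Mathematika 59 (2013), 257--266; arXiv:1112.3381.

\bibitem[Dvir09]{Dvir09} Z. Dvir, \textit{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. 22 (2009), 1093--1097.

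\bibitem[EOT10]{EOT10} J. S. Ellenberg, R. Oberlin, and T. Tao, \textit{The Kakeya set and maximal conjectures for algebraic varieties over finite fields}, Mathematika 56 (2010), 1--25.

\bibitem[Fra16]{Fra16} R. Fraser, \textit{Kakeya-type sets in local fields with finite residue field}, Mathematika 62 (2016), 614--629.

\bibitem[HW18]{HW18} J. Hickman and J. Wright, \textit{The Fourier restriction and Kakeya problems over rings of integers modulo $N$}, Discrete Analysis 2018, Paper No. 11.

\bibitem[Ken97]{Ken97} R. Kenyon, \textit{Projecting the one-dimensional Sierpinski gasket}, Israel J. Math. 97 (1997), 221--238.

\bibitem[PS02]{PS02} Y. Peres and B. Solomyak, \textit{How likely is Buffon's needle to fall near a planar Cantor set?}, Pacific J. Math. 204 (2002), 473--496.

\bibitem[Saw87]{Saw87} E. Sawyer, \textit{Families of plane curves having translates in a set of measure zero}, Mathematika 34 (1987), 69--76.

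\bibitem[VP24]{VP24} R. Van Peski, \textit{The rank of a random triangular matrix over $\F_q$}, arXiv:2407.19578.

\bibitem[Wis04]{Wis04} L. Wisewell, \textit{Families of surfaces lying in a null set}, Mathematika 51 (2004), 155--162.

\bibitem[Wol99]{Wol99} T. Wolff, \textit{Recent work connected with the Kakeya problem}, in Prospects in Mathematics (Princeton, NJ, 1996), Amer. Math. Soc., 1999, 129--162.

\bibitem[Zha18]{Zha18} S. Zhang, \textit{The exact power law for Buffon's needle landing near some random Cantor sets}, arXiv:1801.06904.

\end{thebibliography}

\end{document}
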